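\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[Graphs with constrained star densities]{Block structure and singularities in graphs with constrained star densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aristoff and Zhu proved that directed graphs with fixed densities of edges and outward $p$-stars are bipodal and have analytic entropy. We extend this to any finite family of outward stars. The number of blocks is controlled by the sign changes of an explicit rational function. With two star sizes $p$ and $q$, there is a phase transition exactly when $(p+q+1)^2>8pq$. We also treat inward and undirected stars. For all star sizes, optimizers have at most three row classes and three column classes if the sum of an outward and an inward star density is fixed, and at most four of each if both densities are fixed. In the undirected edge/$p$-star model they have at most five classes. For large $p$, none of these three models is bipodal everywhere. In particular, the bound three is sharp.
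\end{abstract}

\maketitle

\section{Introduction}

This article concerns large dense graphs in which the densities of edges and of certain stars are prescribed. Ensembles with such hard constraints were introduced by Radin and Sadun~\cite{RS1}, building on the large deviation principle of Chatterjee and Varadhan~\cite{CV}. Their asymptotics are governed by an entropy maximization problem. The two basic questions are how many blocks the maximizers have, and whether the maximal entropy is analytic in the constraints.

Aristoff and Zhu~\cite{AZ} answered both questions for directed graphs constrained by edges and one outward $p$-star. There the maximizer has two blocks, that is, it is {\em bipodal}, and there is no phase transition.

Less is known when the constraints involve both ends of an edge. For the undirected edge/$p$-star model, Kenyon, Radin, Ren and Sadun~\cite{KRRS1} showed that maximizers have finitely many blocks. Their bound comes from compactness, so it is not explicit and may depend on $p$. Their simulations suggested two blocks. Bipodality has since been proved just above the Erd\H{o}s--R\'enyi curve, at edge densities other than $(p-1)/p$, by the same authors~\cite{KRRS2}, and in two further regions for $p=2$ by Radin and Sadun~\cite{RS2}. Reiher and Wagner~\cite{RW} showed that the largest possible $p$-star density is always attained with two blocks. See also Lim et al.~\cite{Lim} for bipodality in upper tail problems, and Alvarado et al.~\cite{ARW} for step function solutions under general constraints. To our knowledge, no numerical bound on the number of blocks valid throughout a star model was known in the undirected case, nor was any interior maximizer with more than two blocks.

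We go beyond these results in three ways. First, we extend the theorem of Aristoff and Zhu to any finite set of outward stars. We give a criterion for analyticity, which is exact when the number of stars is even, and find that phase transitions do occur. Second, for models with inward or undirected stars, we bound the number of blocks by $3$, $4$ or $5$, whatever the sizes of the stars. Third, we show that bipodality fails in these models for large stars. In particular, it fails on an open set of constraints in the undirected edge/$p$-star model.

Section~\ref{MODELS} defines the models and Section~\ref{RESULTS} states the results. Section~\ref{LDP} gives the variational principle on which they rest. All proofs are in Section~\ref{PROOFS}.

\section{Description of the models}\label{MODELS}

A {\em kernel} is a measurable function $g:[0,1]^2\to[0,1]$, considered up to null sets. We identify a directed graph on $n$ nodes, loops allowed, with the kernel that displays its adjacency matrix on the $n\times n$ grid. The out-degree and in-degree functions of $g$ are
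\[
r(x)=\int_0^1 g(x,y)\,dy,\qquad c(y)=\int_0^1 g(x,y)\,dx.
\]
For integers $p,q\ge2$, the homomorphism densities of edges, outward $p$-stars and inward $q$-stars are
\[
e(g)=\int_0^1 r,\qquad s_p(g)=\int_0^1 r^p,\qquad t_q(g)=\int_0^1 c^q.
\]
We consider four models, listed by the quantities they constrain.
\begin{itemize}
\item[(O)] {\em Outward stars:} $e$ and $s_p$ for all $p\in P$, where $P\subset\{2,3,\dots\}$ has $m\ge1$ elements.
\item[(T)] {\em Total star density:} $e$ and $s_p+t_q$.
\item[(B)] {\em Both star densities:} $e$, $s_p$ and $t_q$.
\item[(U)] {\em Undirected graphs:} $e$ and $s_p$, with all kernels required to be symmetric.
\end{itemize}
The model of~\cite{AZ} is (O) with $m=1$. The $p$-star model of~\cite{KRRS1} is (U).

Write $\mathbb P_n$ for the uniform measure on directed graphs with $n$ nodes. Given target values, let $\mathcal W_\delta$ be the set of kernels for which each constrained quantity differs from its target by less than $\delta$. The {\em limiting entropy density} is
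\begin{equation}\label{psi}
\psi=\lim_{\delta\to0^+}\lim_{n\to\infty}n^{-2}\log\mathbb P_n(\mathcal W_\delta),
\end{equation}
a function of the targets. In (U) we use the uniform measure on simple undirected graphs and the factor $2n^{-2}$. A {\em phase transition} is a failure of analyticity of $\psi$ in the interior of the set of feasible targets.

Put
\[
H(x)=-x\log x-(1-x)\log(1-x),\quad I=\log2-H,\quad S(g)=\iint H(g).
\]
An {\em optimizer} is a kernel that maximizes $S$ among those meeting the targets. By Theorem~\ref{var} below, optimizers exist at all feasible targets, and $\psi=S(g)-\log2$ for an optimizer $g$. In (O), optimizers have the form $g(x,y)=r(x)$, and we call the law of $r$ an {\em optimal measure}.

A kernel is {\em $(k,l)$-podal} if its rows can be split into at most $k$ classes, and its columns into at most $l$ classes, so that it is constant on each product of classes. A symmetric $(k,k)$-podal kernel is called {\em $k$-podal}; one partition then serves for both rows and columns.

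\section{Results}\label{RESULTS}

We first recall the two theorems that we strengthen.

\begin{theorem}[Aristoff and Zhu~\cite{AZ}]\label{AZthm}
In model {\rm(O)} with $P=\{p\}$, the function $\psi(e,s)$ is continuous on $\{e^p\le s\le e\}\subset[0,1]^2$ and analytic in its interior. At each interior point the optimal measure is unique and has two atoms.
\end{theorem}

\begin{theorem}[Kenyon, Radin, Ren and Sadun~\cite{KRRS1}]\label{KRRSthm}
For each $p$ there is a finite $M(p)$ such that all optimizers in model {\rm(U)} are $M(p)$-podal.
\end{theorem}

Neither is used in our proofs. For model (O), write the targets as $\bs=(s_j)_{j\in\{1\}\cup P}$, with $s_1=e$. The feasible targets are the moment vectors of probability measures on $[0,1]$. They form a convex body $\bar D\subset\mathbb R^{m+1}$ with interior $D$. Define
\[
V=\operatorname{span}\{x^j: j\in\{0,1\}\cup P\},\qquad
R_P(x)=\sum_{n\ge1}x^n\prod_{p\in P}(n-p).
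\]
The function $R_P$ is rational. Let $N_P$ be its number of sign changes in $(0,1)$.

\begin{theorem}\label{out}
In model {\rm(O)}, the optimal measure is unique at every $\bs\in\bar D$, and $\psi$ is continuous on $\bar D$.

(i) For $\bs\in D$ the optimal measure is $\sum_{i=1}^k\lambda_i\delta_{x_i}$, where $\lambda_i>0$, the distinct points $x_i\in(0,1)$ are global maximizers of $u-I$ for some $u\in V$, and
\begin{equation}\label{kbound}
\Big\lceil\frac m2\Big\rceil+1\le k\le\frac{m+N_P}{2}+1\le m+1.
\end{equation}
Thus $\psi(\bs)=-\sum_i\lambda_iI(x_i)$.

(ii) If $N_P\le1$, then $k=\lceil m/2\rceil+1$ throughout $D$, and the $\lambda_i$, the $x_i$ (in increasing order) and $\psi$ are analytic in $D$.

(iii) If $m$ is even and $N_P>1$, then $\psi$ is not analytic in $D$. In this case $k=m/2+1$ on one nonempty open set and $k>m/2+1$ on another.
\end{theorem}

For $P=\{p\}$, the only zero of $R_P$ in $(0,1)$ is $(p-1)/p$, which is the critical edge density of~\cite{AZ}. So Theorem~\ref{out} contains Theorem~\ref{AZthm}. Other cases are just as explicit.

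\begin{corollary}\label{cor}
(i) Split $P$ into maximal runs of consecutive integers. If at most one run has odd length, for example if $P=\{2,\dots,p\}$, then $\psi$ is analytic in $D$.

(ii) If $P=\{p,q\}$ with $p<q$, then $\psi$ is analytic in $D$ if and only if
\[
(p+q+1)^2\le 8pq.
\]
Otherwise there are nonempty open sets on which the optimal measure has two and three atoms, respectively. For $p=2$, a phase transition occurs exactly when $q\ge10$.
\end{corollary}

Our second result concerns the other three models. They do not reduce to a problem about a single degree distribution with a linear objective.

\begin{theorem}\label{blocks}
Let $p,q\ge2$, and let $g$ be an optimizer with $S(g)>0$. (This condition holds at every interior point of the feasible set.)

(i) In model {\rm(T)}, $g$ is $(3,3)$-podal.

(ii) In model {\rm(B)}, $g$ is $(4,4)$-podal.

(iii) In model {\rm(U)}, $g$ is $5$-podal.

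\noindent In (i) and (ii), the least numbers of row classes and of column classes differ by at most one. Moreover, for $0<e<1$ and $\beta_2,\beta_3>0$, every maximizer of $S+\beta_2s_p+\beta_3t_q$ among kernels of edge density $e$ is $(2,2)$-podal.
\end{theorem}

Part (iii) replaces $M(p)$ in Theorem~\ref{KRRSthm} by $5$ wherever $S>0$. The last assertion adds inward stars to the bipodality result of~\cite{AZ} for the canonical ensemble with fixed edge density.

Our third result shows that two classes are not enough in any of (i)--(iii). Let
\[
\Omega=\big\{(E,C):E>0,\ \sqrt E\,\big(1-\exp(-\sqrt E)\big)<C<E/2\big\}.
\]
This set is open and contains $(9,4)$.

\begin{theorem}\label{three}
For each compact $\Omega_0\subset\Omega$ there is $p_0$ with the following property. Let $p=q\ge p_0$ and $(E,C)\in\Omega_0$, and put
\[
e=1-\frac E{p^2},\qquad s=1-\frac Cp.
\]
Then the targets $(e,2s)$ in {\rm(T)}, $(e,s,s)$ in {\rm(B)} and $(e,s)$ in {\rm(U)} are feasible. Their optimizers have $S>0$, and none of them is $(2,2)$-podal.
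\end{theorem}

Since (T) with $p=q$ is invariant under transposition, neither $3$ in Theorem~\ref{blocks}(i) can be lowered. In (U), the largest number of classes needed by an optimizer with $S>0$, over all $p$, is $3$, $4$ or $5$.

We do not know whether the bounds $4$ and $5$ are attained, or whether (U) is everywhere bipodal for $p=2$. We also leave open whether the condition $N_P\le1$ is necessary for analyticity when $m$ is odd.

\section{Large Deviations}\label{LDP}

The following formula connects the count~\eqref{psi} with the optimizers.

\begin{theorem}\label{var}
In each of the four models the limit~\eqref{psi} exists. It equals $-\infty$ if no kernel meets the targets. Otherwise
\[
\psi=\max_g S(g)-\log2,
\]
the maximum being over kernels that meet the targets. In {\rm(O)}, every optimizer has the form $g(x,y)=r(x)$, and
\begin{equation}\label{moment}
\psi(\bs)=-\min\Big\{\int I\,d\mu:\ \int x^j\,d\mu=s_j\text{ for }j\in\{1\}\cup P\Big\},
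\end{equation}
where $\mu$ ranges over probability measures on $[0,1]$.
\end{theorem}

This is known for (U), see~\cite{CV,RS1,RS2}, and for (O) with $m=1$, see~\cite{AZ}. We include a short proof that covers all the models. Its upper bound is the standard maximum entropy estimate for matrices with given margins; see Barvinok~\cite{Bar}.

\section{Proofs}\label{PROOFS}

We prove Theorem~\ref{var} first and then the results of Section~\ref{RESULTS} in order. Three facts about the logistic function are deferred to Proposition~\ref{prop} at the end.

\begin{proof}[Proof of Theorem~\ref{var}]
We treat directed graphs. In (U) the same argument is applied to the entries above the diagonal.

Fix the in- and out-degree sequences of a graph in $\mathcal W_\delta$, and let $X$ be uniform among graphs with these degrees. The kernel $\mathbb EX$ has the same degrees, so it lies in $\mathcal W_\delta$. By subadditivity of entropy, $X$ takes at most $\exp(n^2S(\mathbb EX))$ values. There are at most $(n+1)^{2n}$ pairs of degree sequences.

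Conversely, let $g\in\mathcal W_\delta$, and let $g_n$ be its average over the squares of the $n\times n$ grid. Then $g_n\to g$ in $L^1$ and $S(g_n)\ge S(g)$. Let $Q$ be the law of a graph $X$ with independent entries of mean $g_n$. By Chebyshev's inequality, with probability tending to one, $X\in\mathcal W_\delta$ and $-\log Q(X)\ge n^2(S(g)-o(1))$. So $\mathcal W_\delta$ contains at least $\exp(n^2(S(g)-o(1)))$ graphs. The inner limit in~\eqref{psi} therefore equals $\sup_{\mathcal W_\delta}S-\log2$.

Now let $\delta\to0$ along a sequence and, if the sets $\mathcal W_\delta$ are nonempty, take nearly maximizing kernels. After averaging on fine grids and permuting rows and columns, we may assume that their degree functions are monotone. Along a subsequence the degree functions converge a.e., by Helly's theorem, and the kernels converge weakly in $L^2$. The limit meets the targets. Since $S$ is concave and $L^2$-continuous, it is weakly upper semicontinuous. This proves the formula and the existence of a maximizer.

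In (O), replacing $g(x,y)$ by $r(x)$ preserves the constraints, and it strictly increases $S$ unless $g=r$. This gives~\eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{out}]
We use duality and zero counting, as in the Markov--Krein theory of moment problems~\cite{KS}.

{\em Counting zeros.}
By Descartes' rule, a nonzero $v\in V$ has at most $m+1$ positive zeros counted with multiplicity, and at most $m$ if $v(0)=0$. Since $\dim V=m+2$, Hermite interpolation in $V$ with $m+2$ conditions at positive nodes is uniquely solvable. Also, a signed measure on at most $m+2$ points of $[0,1]$ that annihilates $V$ is zero.

The operator $\mathcal L=\prod_{j\in\{0,1\}\cup P}(x\frac d{dx}-j)$ annihilates $V$. As $x^2I''(x)=\sum_{n\ge1}x^n$, we have $\mathcal LI=R_P$. Each factor of $\mathcal L$ acts by $h\mapsto x^{j+1}(x^{-j}h)'$. So $m+2$ applications of the mean value theorem give the following.
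\begin{itemize}
\item[(R)] Suppose $h\in I+V$ has strictly alternating signs at $n+1\ge m+3$ points of an interval $J\subset(0,1)$, and is positive at the last one. Then the same holds for $R_P$ at $n-m-1$ points of $J$. In particular $n\le m+2+N_P$.
\end{itemize}
The coefficients of $R_P$ change sign once for each run of odd length in $P$. By Descartes' rule for power series, $N_P$ is at most the number of such runs, so $N_P\le m$. Also, $R_P$ has sign $(-1)^m$ near $0$ and is positive near $1$, so $N_P\equiv m\pmod 2$.

{\em Boundary points and continuity.}
If $\bs\in\partial D$, a supporting hyperplane gives a nonzero $v\in V$ with $v\ge0$ on $[0,1]$ and $\int v\,d\mu=0$ for every $\mu$ with moments $\bs$. All such $\mu$ are carried by the at most $m+1$ zeros of $v$, so there is only one. Weak compactness now gives continuity of $\psi$ at $\bs$. In $D$, continuity follows from the concavity of~\eqref{moment}.

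{\em Proof of part (i).}
Let $\bs\in D$. Take an affine minorant of the convex function $-\psi$ that is exact at $\bs$, and evaluate it at the moments of $\delta_x$. This gives $u\in V$ such that
\[
f:=I-u\ge0\ \text{ on }[0,1],\qquad \int u\,d\mu=-\psi(\bs)
\]
for every $\mu$ with moments $\bs$. Optimal measures are therefore carried by $Z=\{f=0\}$. Conversely, whenever $u\in V$ and $u\le I$, any probability measure carried by $\{u=I\}$ is optimal for its own moments.

Since $f'(0^+)=-\infty$ and $f'(1^-)=+\infty$, we have $f(0),f(1)>0$. By analyticity, $Z$ is a finite subset of $(0,1)$. For small $\epsilon>0$, the function $f-\epsilon$ alternates in sign at $2|Z|+1$ points, so (R) gives
\begin{equation}\label{Z}
2|Z|\le m+2+N_P.
\end{equation}
In particular $|Z|\le m+1$, so the optimal measure is unique.

Suppose it has $k$ atoms with $2k\le m+1$. Some nonzero combination $v$ of the first $2k+1$ monomials of $V$ has double zeros at these atoms. By Descartes' rule these are all its positive zeros, counted with multiplicity. Hence $v$ does not change sign, and $\bs\in\partial D$. This contradiction completes the proof of~\eqref{kbound}.

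{\em Regular points.}
Call $\bs\in D$ {\em regular} if $Z=\{x_1,\dots,x_k\}$ and $f''(x_i)>0$ for all $i$. With $s_0=1$, consider the square system
\begin{equation}\label{system}
\sum_i\lambda_ix_i^j=s_j\quad(j\in\{0,1\}\cup P),\qquad u(x_i)=I(x_i),\qquad u'(x_i)=I'(x_i)
\end{equation}
in the unknowns $(\lambda,x,u)$. A vector $(\dot\lambda,\dot x,\dot u)$ in the kernel of its Jacobian satisfies
\begin{equation}\label{linear}
\dot u(x_i)=0,\qquad \dot u'(x_i)=f''(x_i)\dot x_i,
\end{equation}
and $\sum_i[\dot\lambda_iv(x_i)+\lambda_i\dot x_iv'(x_i)]=0$ for all $v\in V$. Taking $v=\dot u$ gives $\sum_i\lambda_if''(x_i)\dot x_i^2=0$. At a regular point this forces $\dot x=0$. Then $\dot\lambda=0$ because $k\le m+2$, and $\dot u=0$ because $2k\ge m+2$.

So~\eqref{system} has an analytic solution near a regular point. The conditions $\lambda_i>0$ and $f\ge0$ persist, because $f''>0$ near the atoms and $f$ is bounded below by a positive constant elsewhere. Hence this solution gives the optimal measure, and $\psi$ is analytic near $\bs$.

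{\em Proof of part (ii).}
If $N_P\le1$, then~\eqref{kbound}, \eqref{Z} and the parity of $N_P$ give $2k=2|Z|=m+2+N_P$. Suppose $f''(x_i)=0$ for some $i$. Take $p\in P$ and put
\[
v(x)=x^p-x_i^p-px_i^{p-1}(x-x_i).
\]
For small $\epsilon>0$, the function $f-\epsilon v$ is negative at the other atoms and on a punctured neighborhood of $x_i$. It vanishes at $x_i$, and it is positive at $k+1$ fixed points interlacing the atoms. After adding a sufficiently small positive constant, it alternates in sign at $2k+3$ points. This contradicts (R). So every point of $D$ is regular.

{\em Proof of part (iii).}
Put $k_0=m/2+1$. By the interpolation properties above, the moment map on probability measures with exactly $k_0$ atoms, all in $(0,1)$, is an injective local diffeomorphism into $D$.

Choose an open interval $J$ on which $R_P<0$. The moments of measures with $k_0$ atoms, all in $J$, fill a nonempty open set $D_1\subset D$. None of these measures is optimal, since otherwise (R) applied to $f-\epsilon$ would give a point of $J$ with $R_P>0$. Thus $k>k_0$ on $D_1$. Changing the masses of an optimal measure keeps it optimal. So each point of $D_1$ is in the relative interior of a simplex of dimension at least $k_0$ on which $\psi$ is affine.

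Suppose $\psi$ is analytic in $D$. Its Hessian is negative semidefinite, so on $D_1$ it has rank at most $m+1-k_0=k_0-1$. By analyticity of the minors, the same bound holds on all of $D$. We contradict this by finding a regular point with $k_0$ atoms.

Choose $x_*\in(0,1)$ with $R_P>0$ on $[x_*,1)$, and fix $x_*<x_1<\dots<x_{k_0-1}<1$. Let $x_{k_0}\to1$, and let $u\in V$ match $I$ and $I'$ at all $k_0$ points. Since $I'(x_{k_0})\to\infty$ while the other data stay bounded, $u/I'(x_{k_0})$ converges to the element $v\in V$ with double zeros at $x_1,\dots,x_{k_0-1}$ and with $v(1)=0$, $v'(1)=1$. These $m+1$ zeros are all the zeros of $v$ in $[0,\infty)$. Hence $v<0$ on $[0,x_*]$, and $f=I-u$ is positive there once $x_{k_0}$ is close to $1$.

On $[x_*,1)$ we have $\mathcal Lf>0$. By Rolle's theorem, $f$ has at most $m+2=2k_0$ zeros there, counted with multiplicity. So $f\ge0$, its only zeros are the $x_i$, and $f''(x_i)>0$. Any positive masses with sum one on these atoms give a regular point, and $k=k_0$ near it.

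Near this point, $-\nabla\psi$ is the vector of nonconstant coefficients of $u$. A direction in the kernel of the Hessian thus has $\dot u'=0$, and so $\dot x=0$ by~\eqref{linear}. But $\bs\mapsto(x_1,\dots,x_{k_0})$ is a submersion. Hence the Hessian has rank at least $k_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We saw that $N_P$ is at most the number of runs of odd length, which gives (i). For (ii), put $y=1/(1-x)\in(1,\infty)$. Then
\[
R_{\{p,q\}}(x)=xy\,\big(2y^2-(p+q+1)y+pq\big).
\]
The quadratic is positive at $y=1$, and its vertex lies to the right of $1$. So $N_P=2$ if its discriminant is positive, and $N_P=0$ otherwise. For $p=2$ the discriminant is $(q-1)(q-9)$.
\end{proof}

From now on we write
\[
K(z)=\log(1+\exp z),\qquad \sigma(z)=K'(z)=\frac1{1+\exp(-z)}.
\]
Note that $K(z)=\max_\xi[H(\xi)+z\xi]$, with the maximum at $\xi=\sigma(z)$.

\begin{proof}[Proof of Theorem~\ref{blocks}]
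{\em Monotonicity in the star densities.}
By the {\em star quantities} of a model we mean its constrained quantities other than $e$. By Jensen's inequality, the constant kernel minimizes them at a given edge density. We claim the following.
\begin{itemize}
\item[(M)] Suppose the star targets are at least the values taken by the constant kernel $e$. Let $\tilde g$ have edge density $e$ and star quantities at least their targets, one of them strictly. Then some kernel meets the targets and has entropy greater than $S(\tilde g)$.
\end{itemize}
In (T) and (U), move along the segment from $\tilde g$ to the constant $e$ until the target is met. In (B), first move toward the kernel $\tilde r(x)$ until $t_q$ meets its target; this fixes the out-degrees. Then move toward the kernel given by the new in-degree function until $s_p$ meets its target. By strict concavity of $H$, each nontrivial move increases $S$. This proves (M).

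At an interior target, some kernel has the right edge density and strictly larger star quantities. Mixing in a little of the constant $e$ and applying (M) shows that optimizers have $S>0$.

{\em Reductions.}
An optimizer of (T) is an optimizer of (B) for its own densities. So is a maximizer in the last assertion of the theorem. The latter has $S>0$, since otherwise mixing in a fraction $\tau$ of the constant $e$ would gain order $\tau\log(1/\tau)$ at cost $O(\tau)$. So let $g$ be an optimizer of (B) or (U) with $S(g)>0$.

If $c$ is constant in (B), then $g(x,y)=r(x)$, and $g$ is an optimizer of (O) with $P=\{p\}$. By Theorem~\ref{out} and the discussion of boundary points in its proof, $g$ is $(2,1)$-podal. The case of constant $r$ is symmetric. If $r$ is constant in (U), then $g$ is constant. We may therefore assume that $r$ and $c$ are nonconstant.

{\em Optimizers avoid the values $0$ and $1$.}
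This step follows an idea of~\cite{KRRS1}. Choose $\delta>0$ so that $G=\{\delta\le g\le1-\delta\}$ has positive measure. Let $W$ be the space of bounded functions supported on $G$, symmetric in case (U).

The map sending $h\in W$ to its row marginal has infinite rank. Indeed, for some $\delta'>0$, the set of $x$ whose section of $G$ has length at least $\delta'$ has positive measure. For a non-null subset $A$ of this set, the row marginal of $(1_A(x)+1_A(y))1_G$ has supremum norm at least $\delta'$ and $L^1$ norm at most $2|A|$. So these two norms are not equivalent on the range. The same holds for column marginals.

Consider the subspace of $W$ on which the first variations of $e$, $s_p$, $t_q$ and $S$ at $g$ vanish. It has finite codimension, so neither marginal map is zero on it, and it contains an $h$ with both marginals nonzero. For some $\kappa>0$ and all small $\epsilon$, the kernel $g+\epsilon h$ has $s_p$ and $t_q$ larger than those of $g$ by at least $\kappa\epsilon^2$. Its entropy is $S(g)-O(\epsilon^2)$. Put
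\[
\tilde g=(1-\tau)(g+\epsilon h)+\tau e,\qquad \tau=\frac{\kappa\epsilon^2}{p+q},
\]
where $q=p$ in (U). Since $s_p$ and $t_q$ are Lipschitz in $L^1$ with constants $p$ and $q$, the star densities of $\tilde g$ still exceed those of $g$. If $\{g\in\{0,1\}\}$ had positive measure, the entropy on this set would gain order $\tau\log(1/\tau)$. By concavity the loss elsewhere is $O(\tau)$. This contradicts (M), so $0<g<1$ a.e.

{\em Structure of directed optimizers.}
Put $T(\tilde g)=\iint c(y)^{q-1}\tilde g(x,y)$, where $c$ is the in-degree function of $g$. By convexity, $T(\tilde g)\ge T(g)$ implies $t_q(\tilde g)\ge t_q(g)$. Each of $S,e,s_p,T$ is the integral over $x$ of a function of the row $\tilde g(x,\cdot)$. By stacking rescaled kernels, we see that the set of values of $(S,e,s_p,T)$ is convex. By (M) and optimality, it is disjoint from
\[
(S(g),\infty)\times\{e(g)\}\times[s_p(g),\infty)\times[T(g),\infty).
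\]
A separating hyperplane gives $(\eta,\alpha,\beta,\gamma)\ne0$, with $\eta,\beta,\gamma\ge0$, such that $g$ maximizes $\eta S+\alpha e+\beta s_p+\gamma T$ over all kernels. So almost every row of $g$ maximizes
\[
\Lambda(h)=\eta\int H(h)+\alpha\int h+\beta\Big(\int h\Big)^p+\gamma\int c^{q-1}h
\]
over measurable $h:[0,1]\to[0,1]$. Since $0<g<1$, it follows that
\[
\eta\,\sigma^{-1}(g(x,y))=\alpha+p\beta\, r(x)^{p-1}+\gamma\, c(y)^{q-1}\quad\text{a.e.}
\]
Because $r$ and $c$ are nonconstant, $\eta=0$ would force $\alpha=\beta=\gamma=0$. So we may take $\eta=1$, and for the same reason $\beta,\gamma>0$. Thus
\[
g(x,y)=\sigma(a(x)+b(y)),\qquad a=\alpha+p\beta r^{p-1},\qquad b=\gamma c^{q-1}.
\]
As in~\cite{KRRS1}, the values of $r$ are zeros of
\[
\xi\mapsto\xi-\int_0^1\sigma\big(\alpha+p\beta\xi^{p-1}+b(y)\big)\,dy.
\]
This function is analytic on $\mathbb R$ and nonzero at $0$. So $r$ takes finitely many values, and likewise $c$. Let the row classes have lengths $\lambda_i>0$, degrees $r_i$ and distinct values $a_i>\alpha$ of $a$, for $1\le i\le k$. Let $b_1,\dots,b_l$ be the distinct values of $b$.

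{\em Comparing rows and columns.}
For $z>\alpha$ define
\[
F(z)=\int_0^1K(z+b(y))\,dy,\qquad \Phi(z)=\max_{\xi\ge0}\big[(z-\alpha)\xi-\beta\xi^p\big].
\]
With $h=\sigma(z+b)$ and $\xi=\int h$, we have
\[
\Lambda(h)=F(z)-(z-\alpha)\xi+\beta\xi^p\ge F(z)-\Phi(z),
\]
with equality at $z=a_i$. Hence $F-\Phi$ attains its maximum at each of the $k$ points $a_i$. By Rolle's theorem, $F''-\Phi''$ has at least $2k-2$ zeros. Now $\Phi''$ is a positive multiple of $(z-\alpha)^{-(p-2)/(p-1)}$. So Proposition~\ref{prop}(iii) gives $2k-2\le2l$. Applying this also to the transposed kernel yields
\begin{equation}\label{kl}
|k-l|\le1.
\end{equation}

{\em Proof of parts (i) and (ii).}
Let $n=4$ in (T) and $n=5$ in (B), and suppose $k\ge n$. Choose a nonzero $\nu\in\mathbb R^n$ with
\begin{equation}\label{nu}
\sum_i\nu_i=0,\qquad\sum_i\nu_ir_i=0,\qquad\sum_i\nu_i\int_0^1H\big(\sigma(a_i+b(y))\big)\,dy=0.
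\end{equation}
In (B), require also $\sum_i\nu_ir_i^p=0$. Change the lengths of the first $n$ row classes to $\lambda_i+\epsilon\nu_i$. Then $e$ and $S$ are unchanged. The density $s_p$ is affine in $\epsilon$, and constant in (B). The in-degree function becomes
\[
c(y)+\epsilon\sum_i\nu_i\sigma(a_i+b(y)).
\]
By~\eqref{kl}, $b$ takes at least $n-1$ values. By Proposition~\ref{prop}(i), the sum is nonzero for one of them. So $t_q$ is strictly convex in $\epsilon$. For one sign of $\epsilon$, then, $s_p+t_q$ increases, which contradicts (M). Thus $k<n$, and $l<n$ by transposition.

For the last assertion of the theorem, take $n=3$ and impose only the first two conditions in~\eqref{nu}. Then $S+\beta_2s_p+\beta_3t_q$ is strictly convex in $\epsilon$, so it has no maximum at $\epsilon=0$.

{\em Proof of part (iii).}
In (U), put $T(\tilde g)=\iint r(x)^{p-1}\tilde g(x,y)$. The set of triples $(z,e(\tilde g),T(\tilde g))$ with $\tilde g$ symmetric and $z\le S(\tilde g)$ is convex. By (M) it is disjoint from $(S(g),\infty)\times\{e(g)\}\times[T(g),\infty)$. Separating these sets and using $0<g<1$ and the nonconstancy of $r$ as before, we obtain
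\[
g(x,y)=\sigma(a(x)+a(y)),\qquad a=\varphi'(r),\qquad\varphi(\xi)=\alpha\xi+\beta\xi^p,\quad\beta>0.
\]
Again $r$ takes finitely many values $r_i$, on classes of lengths $\lambda_i>0$, and the numbers $a_i=\varphi'(r_i)$ are distinct. Put $z_{ij}=a_i+a_j$.

Suppose there are at least six classes. By Proposition~\ref{prop}(ii), there is a vector $\nu$ supported on six of them that satisfies~\eqref{nu}, with $b=a$, and has
\[
Q:=\sum_{i,j}\nu_i\nu_jK(z_{ij})>0.
\]
Let $\tilde g$ be the symmetric kernel with class lengths and values
\[
\tilde\lambda_i=\lambda_i+\epsilon\nu_i,\qquad\tilde g_{ij}=\sigma\big(\theta_0+(1+\theta_1)z_{ij}\big).
\]
At $(\epsilon,\theta_0,\theta_1)=0$, the $\epsilon$-derivatives of $e(\tilde g)$ and $S(\tilde g)$ vanish by~\eqref{nu}. Their Jacobian in $(\theta_0,\theta_1)$ is
\[
\begin{pmatrix}W_0&W_1\\-W_1&-W_2\end{pmatrix},\qquad W_n=\sum_{i,j}\lambda_i\lambda_j\sigma'(z_{ij})z_{ij}^n.
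\]
It is invertible by the Cauchy--Schwarz inequality, as the $z_{ij}$ are not all equal. So we can choose $\theta_0,\theta_1=O(\epsilon^2)$ with $e(\tilde g)=e(g)$ and $S(\tilde g)=S(g)$. Since $\tilde g_{ij}=\sigma(z_{ij})+O(\epsilon^2)$, we have
\[
H(\tilde g_{ij})+z_{ij}\tilde g_{ij}=K(z_{ij})+O(\epsilon^4).
\]
Let $\tilde r_i$ be the degrees of $\tilde g$. Convexity gives $\varphi(\tilde r_i)\ge\varphi(r_i)+a_i(\tilde r_i-r_i)$, and therefore
\begin{align*}
S(\tilde g)+2\sum_i\tilde\lambda_i\varphi(\tilde r_i)
&\ge\sum_{i,j}\tilde\lambda_i\tilde\lambda_j\big[H(\tilde g_{ij})+z_{ij}\tilde g_{ij}\big]+2\sum_i\tilde\lambda_i\big[\varphi(r_i)-a_ir_i\big]\\
&=S(g)+2\sum_i\lambda_i\varphi(r_i)+A\epsilon+Q\epsilon^2+O(\epsilon^4)
\end{align*}
for some constant $A$. Take $\epsilon\ne0$ small with $A\epsilon\ge0$. As $e$ and $S$ are unchanged and $\beta>0$, we get $s_p(\tilde g)>s_p(g)$. This contradicts (M).
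\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By compactness, it suffices to consider a sequence $p\to\infty$ with parameters $(E_p,C_p)\to(E,C)\in\Omega$, and to prove the claims for its large terms.

{\em Rescaling.}
Given a kernel $g$, put $h(x,y)=1-g(x/p,y/p)$ on $[0,p]^2$. Let $f_p(z)=1-(1-z/p)^p$. Then $\iint h=p^2(1-e(g))$ and $\iint H(h)=p^2S(g)$, while
\begin{equation}\label{cost}
p(1-s_p(g))=\int_0^pf_p\Big(\int_0^ph(x,y)\,dy\Big)dx.
\end{equation}
Call~\eqref{cost} the {\em row cost} of $h$, and define the {\em column cost} from $t_p$ in the same way. The constraints say that $h$ has mass $E_p$, and that both costs equal $C_p$ or, in (T), that their sum is $2C_p$.

On $[0,p]$ we have $z-z^2/2\le f_p(z)\le\min(z,1)$, and $f_p(z)\to1-\exp(-z)$ locally uniformly. So a class of identical rows whose length tends to $w\in[0,\infty]$ and whose mass tends to $Y$ has limiting cost
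\[
\Gamma(w,Y)=w\big(1-\exp(-Y/w)\big),\qquad\Gamma(0,Y)=0,\qquad\Gamma(\infty,Y)=Y.
\]
Write $S_p^*$ for the maximal entropy at the given targets.

{\em A construction with three classes.}
Let $C_1+C_2=2C$, with $C_1=C_2$ in (B) and (U). Suppose $w_1,w_2\in(0,\infty)$ and $Y,L_1,L_2\ge0$ satisfy $Y\le w_1w_2$, $Y<E$, $Y+L_1+L_2=E$, and
\begin{equation}\label{slack}
L_2+\Gamma(w_1,Y)<C_1,\qquad L_1+\Gamma(w_2,Y)<C_2.
\end{equation}
In (U), suppose also that $w_1=w_2$ and $L_1=L_2$. We claim that the targets are feasible for large $p$, and that
\begin{equation}\label{lower}
\liminf\frac{p^2S_p^*}{\log p}\ge L_1+L_2=E-Y.
\end{equation}

Split the rows into a {\em core} of length $w_1$, a {\em hub} of small fixed length $\kappa$, and the remaining {\em bulk}. Split the columns likewise, with a core of length $w_2$. Spread mass $Y$ uniformly on core$\,\times\,$core, mass $L_1$ on hub$\,\times\,$bulk, and mass $L_2$ on bulk$\,\times\,$hub. Set $h=0$ elsewhere. Multiply $L_1$ and $L_2$ by a common factor $1+o(1)$ to make the total mass $E_p$. For large $p$ we have $h\le1$.

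The row cost is at most $\Gamma(w_1,Y)+\kappa+L_2+o(1)$, and similarly for the column cost. By~\eqref{slack}, for small $\kappa$ the star quantities exceed their targets. The two blocks involving a hub have density $O(1/p)$, so they contribute at least $(L_1+L_2-o(1))\log p$ to $\iint H(h)$. Finally, $s>e^p=1-E_p/p+O(p^{-2})$ because $C<E$. Thus (M) applies and proves the claim.

For example, since $\Gamma(\sqrt E,E)<C$, we may take $w_1=w_2=\sqrt E$, with $Y$ slightly less than $E$ and $L_1=L_2$. This proves feasibility and shows that
\begin{equation}\label{positive}
\liminf p^2S_p^*/\log p>0.
\end{equation}

{\em Two classes are not optimal.}
Suppose there are $(2,2)$-podal optimizers along a subsequence. On each side, number the classes so that class $1$ has length at most $p/2$. In (U), use the same partition on both sides. After passing to a further subsequence, the lengths of the first row class and the first column class tend to $w_1,w_2\in[0,\infty]$, and the mass of $h$ on block $(i,j)$ tends to some $A_{ij}$. Put
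\[
Y=A_{11}-A_{22},\qquad L_1=A_{12}+A_{22},\qquad L_2=A_{21}+A_{22}.
\]
Then $Y+L_1+L_2=E$, and the limiting row and column costs are
\begin{equation}\label{costs}
C_1=L_2+\Gamma(w_1,Y+L_1),\qquad C_2=L_1+\Gamma(w_2,Y+L_2).
\end{equation}
Here $C_1+C_2=2C$, and $C_1=C_2$ in (B) and (U). Adding the two equations gives
\[
Y=(E-2C)+\Gamma(w_1,Y+L_1)+\Gamma(w_2,Y+L_2).
\]
Since $E>2C$, we have $Y>0$, and $w_i=\infty$ would give $Y>Y+L_i$. So both $w_i$ are finite. Then $0<Y\le A_{11}\le w_1w_2$, so both are positive.

A constant block of area $B$ and mass $A$ has entropy $BH(A/B)\le A\log B+1$. The four blocks have areas $O(1)$, $O(p)$, $O(p)$ and $O(p^2)$. Hence, along the subsequence,
\begin{equation}\label{upper}
\limsup\frac{p^2S_p^*}{\log p}\le A_{12}+A_{21}+2A_{22}=L_1+L_2.
\end{equation}
By~\eqref{positive}, $L_1+L_2>0$.

Now $\Gamma(w_i,\cdot)$ is strictly increasing. If $L_1,L_2>0$, then~\eqref{costs} implies~\eqref{slack}. This covers (U), where $L_1=L_2$. If $L_1>0=L_2$, the first inequality in~\eqref{slack} holds and the second is an equality. Moving a small amount from $L_1$ to $L_2$ then makes both strict. The case $L_2>0=L_1$ is symmetric.

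Since the inequalities are strict, we may decrease $Y$ by a small $\epsilon>0$ and increase each $L_i$ by $\epsilon/2$. The lower bound~\eqref{lower} then exceeds the upper bound~\eqref{upper} by $\epsilon$, a contradiction.
\end{proof}

It remains to prove the facts used in Theorem~\ref{blocks}.

\begin{proposition}\label{prop}
Let $a_1,\dots,a_n$ be distinct real numbers, and let $\mathcal H=\{\nu\in\mathbb R^n:\sum_i\nu_i=0\}$.

(i) If $0\ne\nu\in\mathcal H$, then $z\mapsto\sum_i\nu_i\sigma(a_i+z)$ has at most $n-2$ real zeros.

(ii) If $n=6$, the form $\sum_{i,j}\nu_i\nu_jK(a_i+a_j)$ is positive definite on a three-dimensional subspace of $\mathcal H$.

(iii) Let $\omega_j,b_j\in\mathbb R$ and $0\le\theta<1$. The equation $\sum_{j=1}^l\omega_j\sigma'(z+b_j)=z^{-\theta}$ has at most $2l$ solutions $z>0$.
\end{proposition}

\begin{proof}
(i) With $u_i=\exp a_i$ and $v=\exp z$, the function equals $v\sum_i\nu_iu_i/(1+u_iv)$. The last sum is a nonzero rational function of $v$, since its poles are distinct. Its numerator has degree at most $n-2$, since $\sum_i\nu_i=0$.

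(ii) The form is nondegenerate on $\mathcal H$. Indeed, if $\nu$ is in its radical, then $\sum_j\nu_jK(z+a_j)$ takes equal values at $z=a_1,\dots,a_6$. Its derivative has five zeros, so $\nu=0$ by (i). The signature is therefore constant on the connected set $\{a_1<\dots<a_6\}$.

To compute it, take $a_j=\log(j\tau)$ with $\tau$ small, and put $y_d=\tau^d\sum_j\nu_jj^d$. The form equals $\sum_{d\ge1}(-1)^{d-1}y_d^2/d$. By the Vandermonde determinant, $y=(y_1,\dots,y_5)$ gives coordinates on $\mathcal H$, and $|\nu|=O(\tau^{-5}|y|)$. So the terms with $d\ge6$ sum to $O(\tau^2|y|^2)$. In these coordinates the form tends to
\[
y_1^2-\tfrac12y_2^2+\tfrac13y_3^2-\tfrac14y_4^2+\tfrac15y_5^2
\]
as $\tau\to0$, and this has three positive directions.

(iii) Put $w=\exp z-1$ and $\Pi(w)=\prod_j\big(1+(1+w)\exp b_j\big)$. After multiplication by $\Pi(w)^2$, the left side of the equation is a polynomial in $w$ of degree at most $2l-1$. The right side becomes $\Pi^2G$, where $G(w)=(\log(1+w))^{-\theta}$. By Rolle's theorem it suffices to show that $(\Pi^2G)^{(2l)}>0$ on $(0,\infty)$.

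The function $G$ is positive and nonincreasing on $(0,\infty)$. It extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with $\operatorname{Im}G\le0$ on the upper half-plane. Every function with these properties is a Stieltjes function~\cite[Corollary~7.4]{SSV}. That is,
\[
G(w)=G_\infty+\int_{[0,\infty)}\frac{d\rho(\tau)}{w+\tau},
\]
where $G_\infty\ge0$ and $\rho$ is a positive measure with $\int(1+\tau)^{-1}d\rho<\infty$. Since $(\Pi(w)^2-\Pi(-\tau)^2)/(w+\tau)$ is a polynomial in $w$ of degree $2l-1$,
\[
\frac{(\Pi^2G)^{(2l)}(w)}{(2l)!}=G_\infty\exp\Big(2\sum_jb_j\Big)+\int\frac{\Pi(-\tau)^2}{(w+\tau)^{2l+1}}\,d\rho(\tau).
\]
This is positive unless $G_\infty=0$ and $\rho$ is carried by the finitely many zeros of $\Pi(-\tau)$. In that case $G(w)=O(1/w)$ as $w\to\infty$, which is false.
\end{proof}

\end{document}
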